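\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Past}{Past}

\begin{document}
\title{The classification of pattern Sturmian words without recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
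An infinite word over $\ell\geq2$ letters is pattern Sturmian if it is aperiodic by projection and its maximal pattern complexity has the least possible value $\ell k$ for every $k$. Le, Pavlov and Schlortt classified the recurrent binary examples and asked which almost constant words are pattern Sturmian. We answer their question. The support of such a word arises from a set that passes an explicit Euclidean test, by extending some pairs of consecutive elements downwards to arithmetic progressions. The sets that pass the test are exactly the supports of the Abelian pattern Sturmian words of Zeng, Xue and Zeng.

We also prove that every aperiodic word of linear maximal pattern complexity agrees with a uniformly recurrent word outside finitely many sets whose gaps tend to infinity. These results lead to a classification of all pattern Sturmian words, over every finite alphabet and with no recurrence assumption.
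\end{abstract}

\subjclass[2020]{Primary 37B10; Secondary 68R15.}
\keywords{Maximal pattern complexity; pattern Sturmian words; nonrecurrent words; Abelian pattern Sturmian words}
\maketitle

\section{Introduction}

Entropy cannot tell apart symbolic systems whose numbers of blocks grow subexponentially, so such systems are compared through finer counting functions. The model is the work of Morse and Hedlund \cite{MH1940}. A word that is \emph{aperiodic}, meaning not eventually periodic, has at least $n+1$ blocks of each length $n$, and the words with exactly $n+1$ are certain codings of irrational rotations. Thus a sharp lower bound comes with a list of the words that attain it. For maximal pattern complexity the lower bound has been known for twenty years. The aim of this paper is to complete the list.

Let $\A$ be an alphabet with $\ell\geq2$ letters and let $\alpha\in\A^{\N_0}$, where $\N_0=\{0,1,2,\ldots\}$. A \emph{$k$-pattern} is a set $S=\{s_1<\cdots<s_k\}\subset\Z$. The \emph{$S$-factors} of $\alpha$ are the words $\alpha[n+S]=\alpha_{n+s_1}\cdots\alpha_{n+s_k}$ with $n+S\subset\N_0$. We write $\F_\alpha(S)$ for the set they form and $p_\alpha(S)=\sharp\F_\alpha(S)$ for their number. Kamae and Zamboni \cite{KZ2002a,KZ2002b} defined the \emph{maximal pattern complexity} as
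\[
p^*_\alpha(k):=\max_{\sharp S=k}p_\alpha(S).
\]
For $B\subset\A$ put $\pi_B(\alpha):=(\mathbf 1_B(\alpha_n))_n$. The word $\alpha$ is \emph{aperiodic by projection} if $\pi_B(\alpha)$ is aperiodic whenever $\varnothing\neq B\subsetneq\A$. The following bound is due to Kamae and Zamboni for $\ell=2$, and to Kamae and Rao in general.

\begin{theorem}[\cite{KZ2002a,KR2006}]\label{thm:KR}
If $\alpha\in\A^{\N_0}$ is aperiodic by projection, then $p^*_\alpha(k)\geq\ell k$ for all $k\geq1$.
\end{theorem}

Following \cite{KZ2002a,KR2006}, we call $\alpha$ \emph{pattern Sturmian} if it is aperiodic by projection and $p^*_\alpha(k)=\ell k$ for all $k$. Three kinds of examples are known.

First, split $\TT=\R/\Z$ into arcs $I_a$ $(a\in\A)$ of positive length, giving each endpoint to either of the two adjacent arcs. If $\xi\in\TT$ and $\vartheta$ is irrational, the word with $\xi+n\vartheta\in I_{\alpha_n}$ for all $n$ is a \emph{rotation word}. Second, Gjini, Kamae, Tan and Xue \cite[Theorem 2]{GKTX2006} determined the binary Toeplitz words with one hole that are pattern Sturmian. Their orbit closures are called \emph{nearly simple Toeplitz subshifts} in \cite{LPS}; we shall not need their description. Third, the characteristic word of $\{d_0<d_1<\cdots\}$ is pattern Sturmian if $d_{j+1}>2d_j$ for all $j$ \cite{KZ2002a}. This word is \emph{almost constant}: the positions not occupied by a certain letter form an infinite set of upper Banach density zero.

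Kamae and Zamboni asked for the structure of the recurrent examples. Le, Pavlov and Schlortt recently answered this for two letters and narrowed down the nonrecurrent case.

\begin{theorem}[{\cite[Theorems A and B]{LPS}}]\label{thm:LPS}
Let $\alpha\in\{0,1\}^{\N_0}$.
\begin{enumerate}
\item If $\alpha$ is recurrent, then it is pattern Sturmian if and only if it is a rotation word or lies in a nearly simple Toeplitz subshift.
\item If $\alpha$ is nonrecurrent and pattern Sturmian, then it is a rotation word or is almost constant.
\end{enumerate}
\end{theorem}

Not every almost constant word is pattern Sturmian. Describing those that are is singled out in \cite{LPS} as a main remaining question.

A large family of such words comes from the Abelian maximal pattern complexity of Kamae, Widmer and Zamboni \cite{KWZ2015}, in which $S$-factors are counted up to permutation of their letters. Zeng, Xue and Zeng \cite{ZXZ} showed that its minimum over aperiodic words is $\min\{m:\binom m2\geq k\}$. They called a word \emph{Abelian pattern Sturmian} if it attains this value for all $k$. For $D\subset\N_0$, let $\Gamma_D$ be the bipartite graph whose left and right vertex classes are copies of $\N_0$, and in which left $r$ is joined to right $s$ when $r+s\in D$.

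\begin{theorem}[\cite{ZXZ}]\label{thm:ZXZ}
Up to renaming letters, the Abelian pattern Sturmian words are the words $\mathbf 1_E$ with $E$ infinite and $\Gamma_E$ a forest. All of them are pattern Sturmian.
\end{theorem}

\medskip\noindent\textbf{Main results.}
Let $F\subset\N_0$ be finite, with two largest elements $a<b$. To \emph{fold} $F$ is to remove $b$ and to insert $2a-b$, provided this number is nonnegative. The fold \emph{fails} if $2a-b$ is already in $F$. Each fold lowers the maximum. We call $F$ \emph{foldable} if repeated folding reduces it to one element without failure. For instance,
\begin{equation}\label{eq:example}
\{3,6,11\}\to\{1,3,6\}\to\{0,1,3\}\to\{0,1\}\to\{0\}.
\end{equation}
An infinite set is \emph{foldable} if all its finite initial segments are.

For $b\geq0$ and $t\geq1$ write
\[
P(b,t):=\{b,b-t,b-2t,\ldots\}\cap\N_0.
\]
Let $E=\{e_0<e_1<\cdots\}$ be an infinite foldable set, and let $K$ be any subset of $\{j\geq1:e_j\leq2e_{j-1}\}$. Put
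\[
P_j:=P(e_j,e_j-e_{j-1})\quad(j\in K),\qquad D(E,K):=E\cup\bigcup_{j\in K}P_j.
\]
The condition on $K$ says that each $P_j$ has at least three elements. We call $\alpha\in\A^{\N_0}$ a \emph{folded word} if every letter occurs infinitely often and, for some letter $o$ and some such pair $(E,K)$,
\[
\{n:\alpha_n\neq o\}=D(E,K),\qquad\text{$\alpha$ is constant on $P_j$ for each $j\in K$.}
\]
For two letters these are just the characteristic words of the sets $D(E,K)$. Our first result answers the question of Le, Pavlov and Schlortt, over every alphabet.

\begin{maintheorem}\label{thm:A}
A word is almost constant and pattern Sturmian if and only if it is a folded word. The pair $(E,K)$ is determined by the word.
\end{maintheorem}

The second result makes Theorem \ref{thm:ZXZ} explicit. Together with Theorem \ref{thm:A}, it shows that every almost constant pattern Sturmian word is built from a unique Abelian pattern Sturmian word.

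\begin{maintheorem}\label{thm:B}
For a nonempty set $E\subset\N_0$, the graph $\Gamma_E$ is a forest if and only if $E$ is foldable. Hence the Abelian pattern Sturmian words are the binary folded words with $K=\varnothing$.
\end{maintheorem}

Recurrent binary words with $\liminf p^*_\alpha(k)/k<\infty$ are uniformly recurrent, and their structure is described in \cite[Theorem C]{LPS}. The next theorem shows how far a nonrecurrent word can depart from that situation. Call a subset of $\N_0$ \emph{sparse} if it is finite or its gaps tend to infinity.

\begin{maintheorem}\label{thm:C}
Let $\alpha$ be aperiodic with $\lambda:=\liminf_{k\to\infty}p^*_\alpha(k)/k<\infty$. Then the orbit closure of $\alpha$ contains a uniformly recurrent word $\beta$ such that $\{n:\alpha_n\neq\beta_n\}$ is a union of at most $2\lambda$ sparse sets.
\end{maintheorem}

A closer analysis at $\lambda=\ell$ gives the complete list.

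\begin{maintheorem}\label{thm:D}
A word over $\ell\geq2$ letters is pattern Sturmian if and only if it is a rotation word, or a folded word, or $\ell=2$ and it lies in a nearly simple Toeplitz subshift.
\end{maintheorem}

Theorem \ref{thm:LPS} enters the proof only for binary words whose limit set is minimal. Our main tool is a graph that records which letters can be seen very far to the right of a given configuration. It quantifies the idea, due to Kamae and Zamboni \cite{KZ2002a}, of enlarging a pattern by one remote coordinate at a time. The use of the maximal equicontinuous factor and its boundary points is taken from \cite{LPS}, and the use of $\Gamma_D$ from \cite{ZXZ}. Folding is a form of the subtractive algorithm for words with several periods \cite{CMR1999,Justin2000,TZ2003}.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:linear} introduces the main tool and proves Theorem \ref{thm:C}. Section \ref{sec:limit} applies it to pattern Sturmian words. Theorems \ref{thm:B} and \ref{thm:A} are proved in Sections \ref{sec:fold} and \ref{sec:sparse}. Section \ref{sec:final} deduces Theorem \ref{thm:D} and gives examples.

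\section{Definitions and preliminaries}\label{sec:prelim}

Let $\T$ be the shift on $\A^{\Z}$, so that $(\T z)_n=z_{n+1}$. A \emph{subshift} is a nonempty closed set $Z\subset\A^\Z$ with $\T Z=Z$. We put $\F_Z(S):=\{z[S]:z\in Z\}$ and define $p_Z$ and $p_Z^*$ as for words. If $X$ is a one-sided word or a subshift, its \emph{slope} is
\[
\lambda(X):=\liminf_{k\to\infty}p^*_X(k)/k.
\]
A \emph{block} is a factor along an interval. We write $\dist(z,z')$ for the number of positions at which $z$ and $z'$ differ.

Extend a one-sided word $\alpha$ arbitrarily to the left. Its \emph{limit set} $\Omega_\alpha$ is the subshift of limit points of $\T^n\alpha$ as $n\to+\infty$. Equivalently, it consists of the points all of whose blocks occur in the one-sided word $\alpha$. For each $L$, every block of length $L$ that starts late enough in $\alpha$ occurs in $\Omega_\alpha$. For a subshift $Z$ we set $\Omega_Z:=Z$. If $Z\subset\Omega_X$ is a subshift, then $\F_Z(S)\subset\F_X(S)$, so $\lambda(Z)\leq\lambda(X)$. The subshift of limit points of $\T^{-n}z$ as $n\to+\infty$ is denoted by $\Past(z)$.

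Every subshift contains a minimal one. A minimal subshift is a periodic orbit or has no periodic point. Its points are uniformly recurrent, and they are recurrent under every power of $\T$.

The \emph{cycle rank} of a finite graph is the number of edges, minus the number of vertices, plus the number of components. It does not increase on passing to a subgraph. We use the same term for a graph that becomes finite when pendant edges are removed.

We need the theorem of Huang, Li, Shao and Ye \cite[Theorem 4.3]{HLSY2003} that a minimal null system is an almost one-to-one extension of its maximal equicontinuous factor. A subshift $Y$ of finite slope is null. Indeed, $p_Y^*$ is submultiplicative, so $k^{-1}\log p^*_Y(k)\to0$, and the join of any $k$ shifts of the partition by blocks of length $N$ has at most $p^*_Y(Nk)$ members. The theorem therefore takes the following form.

\begin{theorem}[\cite{HLSY2003}]\label{thm:HLSY}
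Let $Y$ be an infinite minimal subshift of finite slope. There are an infinite compact metrizable abelian group $G$, an element $\theta\in G$ with dense multiples, and a continuous surjection $\Phi:Y\to G$ with $\Phi(\T y)=\Phi(y)+\theta$, such that the set $G_1$ of points having exactly one preimage is a dense $G_\delta$.
\end{theorem}

\section{Words of linear maximal pattern complexity}\label{sec:linear}

In this section we study the limit set of a word of finite slope and prove Theorem \ref{thm:C}.

\subsection{Limit relations and the letter graph}

Let $\U$ be a nonprincipal ultrafilter on the positive integers. A statement holds for \emph{most} $M$ if it holds on a member of $\U$, and $\lim_M$ denotes the limit along $\U$. Let $X$ be a word or a subshift. The \emph{limit relation} $J_X$ is the set of pairs $(z,z')\in\Omega_X\times\Omega_X$ such that, for all patterns $S$ and $S'$,
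\[
z[S]\,z'[S']\in\F_X\bigl(S\cup(M+S')\bigr)\quad\text{for most }M.
\]
Write $J_X(z):=\{z':(z,z')\in J_X\}$. The following facts are immediate from the definition.
\begin{enumerate}
\item[(J1)] $J_X$ is closed and invariant under $\T\times\T$ and its inverse. If $Z\subset\Omega_X$ is a subshift, then $J_Z\subset J_X$.
\item[(J2)] If $Z$ is a subshift and $v_M\in Z$, then $\lim_M(v_M,\T^Mv_M)\in J_Z$. In particular, $(z,\lim_M\T^Mz)$ and $(\lim_M\T^{-M}z,z)$ lie in $J_Z$ for all $z\in Z$.
\item[(J3)] If $\alpha$ is a word and $n_M\to\infty$ along $\U$, then $\lim_M(\T^{n_M}\alpha,\T^{n_M+M}\alpha)\in J_\alpha$.
\end{enumerate}

The \emph{letter graph} $H_X$ is the bipartite graph on $\Omega_X\sqcup\A$ in which $z$ is joined to $z'_0$ for each $z'\in J_X(z)$. By (J2), every point has degree at least one. By (J1), if $z'\in J_X(z)$, then $\T^jz$ is adjacent to $z'_j$ for every $j\in\Z$.

\begin{lemma}\label{lem:excess}
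For every $\U$,
\[
\sum_{z\in\Omega_X}(\deg z-1)\leq\lambda(X).
\]
If $z$ is not periodic and $z',z''\in J_X(z)$, then $\dist(z',z'')\leq\lambda(X)$.
\end{lemma}

\begin{proof}
Take distinct points $z^1,\ldots,z^m$ and put $\Sigma:=\sum_i(\deg z^i-1)$. Let $S$ be a pattern on which these points are pairwise different. For most $M$, every $S$-factor extends to an $(S\cup\{M\})$-factor, and $z^i[S]$ extends in at least $\deg z^i$ ways. Hence $p_X(S\cup\{M\})\geq p_X(S)+\Sigma$. The new pattern still separates the points, so the step can be repeated. This gives $p_X^*(\sharp S+t)\geq t\Sigma$ for all $t\geq1$, and so $\Sigma\leq\lambda(X)$.

For the second assertion, the points $\T^jz$ are distinct, and $\deg\T^jz\geq2$ whenever $z'_j\neq z''_j$.
\end{proof}

The next lemma uses the fact that $\alpha$ returns to each point of its limit set infinitely often.

\begin{lemma}\label{lem:adapted}
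Let $z\in\Omega_\alpha$ and let $Y\subset\Omega_\alpha$ be minimal. There is an ultrafilter $\U$ for which
\begin{enumerate}
\item $z\in J_\alpha(z)$;
\item $y\in J_Y(y)$ for every $y\in Y$;
\item $J_\alpha(w)$ meets $\Past(z)$ for every $w\in\Omega_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v\in Y$. Choose positive integers $n_i$ such that $n_{i+1}>2n_i$, the point $\T^{n_{i+1}}\alpha$ agrees with $z$ on $[-n_i,n_i]$, and $\T^{n_i}v$ converges to some $v^*\in Y$. The numbers $M_i:=n_{i+1}-n_i$ are strictly increasing. Let $\U$ contain $\{M_i:i\geq1\}$.

Then (J3) gives (1), and (J2) gives $(v^*,v^*)\in J_Y$. Now (2) follows from (J1) and minimality.

For (3), choose $m_i\to\infty$ with $\T^{m_i}\alpha\to w$, repeating terms so that $m_i\leq n_i/2$ for large $i$. Then $\T^{m_i+M_i}\alpha=\T^{m_i-n_i}\T^{n_{i+1}}\alpha$ agrees with $\T^{m_i-n_i}z$ on $[-m_i,m_i]$. Since $m_i-n_i\to-\infty$, its limit along $\U$ lies in $\Past(z)$. By (J3), this limit also lies in $J_\alpha(w)$.
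\end{proof}

\subsection{The limit set}

\begin{proposition}\label{prop:limit}
Suppose that $\lambda:=\lambda(\alpha)<\infty$. Then $\Omega_\alpha$ contains exactly one minimal subshift $Y$. Every $v\in\Omega_\alpha$ satisfies $\Past(v)=Y$ and differs from some point of $Y$ in at most $\lambda$ positions.
\end{proposition}

\begin{proof}
Let $v\in\Omega_\alpha$. We first show that $\Past(v)$ is minimal. Suppose that it properly contains a minimal subshift $Y'$. Choose $N$ such that some block of length $N$ occurs in $\Past(v)$ but not in $Y'$. Call a block of length $N$ \emph{good} if it occurs in $Y'$, and \emph{bad} otherwise.

Arbitrarily far to the left, $v$ contains bad blocks and also arbitrarily long stretches of good blocks. So there are $M_i\to\infty$ such that the block of $v$ at $-M_i$ is bad and the next $i$ blocks are good. Let $\U$ contain $\{M_i\}$, and put
\[
z:=\lim_M\T^{-M}v,\qquad z':=\lim_M\T^Mz.
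\]
The block of $z$ at $0$ is bad and all later ones are good. Hence $z$ is not periodic and $z'$ has no bad block. By (J2), both $v$ and $z'$ lie in $J_\alpha(z)$, so they differ in finitely many positions by Lemma \ref{lem:excess}. This is impossible, as $v$ has infinitely many bad blocks. Thus $\Past(v)$ is minimal.

If $v$ is periodic, then $v\in\Past(v)$. Otherwise Lemma \ref{lem:adapted} gives an ultrafilter for which $J_\alpha(v)$ contains both $v$ and a point of $\Past(v)$. In either case $v$ is within distance $\lambda$ of $\Past(v)$, by Lemma \ref{lem:excess}.

Next fix a minimal $Y\subset\Omega_\alpha$ and apply Lemma \ref{lem:adapted} to a point $z\in Y$. If $w$ lies in another minimal subshift $Y'$, then $J_\alpha(w)$ meets both $Y$ and $Y'$. Hence some shift of $w$ has degree at least two. By Lemma \ref{lem:excess}, there are only finitely many minimal subshifts $Y_1,\ldots,Y_m$ in $\Omega_\alpha$.

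Let $\Omega_i$ be the set of points of $\Omega_\alpha$ within distance $\lambda$ of $Y_i$. These sets are subshifts covering $\Omega_\alpha$. They are disjoint, since $\Past(v)=Y_i$ for $v\in\Omega_i$. So for some $L$, no block of length $L$ occurs in two of them. All late blocks of $\alpha$ of length $L+1$ occur in $\Omega_\alpha$, so consecutive late blocks of length $L$ belong to the same $\Omega_i$. Therefore $m=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

We treat finite and infinite $Y$ separately.

\begin{lemma}\label{lem:majority}
Suppose that every point of $\Omega_\alpha$ is within distance $d\in\N_0$ of a periodic orbit $Y$. Then there is $\gamma\in Y$ such that, for each $L$, every sufficiently late interval of length $L$ contains at most $d$ positions $n$ with $\alpha_n\neq\gamma_n$.
\end{lemma}

\begin{proof}
Let $q:=\sharp Y$. Every sufficiently late block of $\alpha$ of a given length is within distance $d$ of a block of $Y$. So for large $n$, one letter $\gamma_n$ forms a majority of $\alpha_n,\alpha_{n+q},\ldots,\alpha_{n+2dq}$, and $\gamma_{n+q}=\gamma_n$. Extend $\gamma$ periodically to $\Z$. Suppose that a late block of $\alpha$ of length $L>(2d+1)q$ is within distance $d$ of a block of $Y$. Taking majorities shows that the latter is the corresponding block of $\gamma$. This proves the claim, and shows that $\gamma\in Y$.
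\end{proof}

\begin{lemma}\label{lem:fibres}
Let $Y,G,\theta,\Phi$ be as in Theorem \ref{thm:HLSY}, and put $h:=\lim_MM\theta$. Every $h\in G$ arises in this way from some $\U$. Moreover:
\begin{enumerate}
\item $\Phi(y')=\Phi(y)+h$ for all $(y,y')\in J_Y$;
\item if $\Phi(w)\in G_1$, then $J_Y(w)=\Phi^{-1}(\Phi(w)+h)$;
\item two points with the same image under $\Phi$ differ in at most $\lambda(Y)$ positions.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because every tail of $(M\theta)_{M\geq1}$ is dense. If $(y,y')\in J_Y$, then for any neighbourhoods of $y$ and $y'$ and for most $M$, the map $\T^M$ sends a point of the first into the second. This gives (1). If $\Phi(y')=\Phi(w)+h$, then $\lim_M\T^{-M}y'$ has the same image as $w$, so it equals $w$. Thus (2) follows from (J2). Finally, by (2) and a suitable choice of $h$, every fibre of $\Phi$ has the form $J_Y(w)$. As $w$ is not periodic, Lemma \ref{lem:excess} gives (3).
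\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $Y$ be given by Proposition \ref{prop:limit}, and put $C:=\lfloor2\lambda\rfloor$. We have $C\geq1$, by Theorem \ref{thm:KR} applied to an aperiodic binary projection of $\alpha$. It suffices to find $y\in Y$ such that every limit point $(z',y')$ of $(\T^m\alpha,\T^my)$, as $m\to\infty$, satisfies $\dist(z',y')\leq C$. Indeed, let $\beta$ be the right half of $y$. If $\alpha$ and $\beta$ differ at infinitely many positions $d_0<d_1<\cdots$, then $d_{i+C}-d_i\to\infty$ by compactness, and we split these positions according to $i$ modulo $C$.

If $Y$ is finite, Lemma \ref{lem:majority} provides $y$. Suppose that $Y$ is infinite. Fix $z\in Y$ and choose $n_i\to\infty$ such that $\T^{n_i}\alpha\to z$ and $\T^{-n_i}z$ converges. Let $y$ be its limit.

Suppose that $(\T^{m_i}\alpha,\T^{m_i}y)\to(z',y')$ with $m_i\to\infty$. After passing to a subsequence of $(m_i)$, the numbers $M_i:=m_i-n_i$ are positive and strictly increasing. Let $\U$ contain them, and put $y'':=\lim_M\T^Mz$. By (J3) and (J2), both $z'$ and $y''$ lie in $J_\alpha(z)$, so $\dist(z',y'')\leq\lambda$. On the other hand,
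\[
\Phi(y'')=\lim_i\bigl(\Phi(z)-n_i\theta+m_i\theta\bigr)=\lim_i\bigl(\Phi(y)+m_i\theta\bigr)=\Phi(y').
\]
Hence $\dist(y'',y')\leq\lambda$ by Lemma \ref{lem:fibres}(3), and $\dist(z',y')\leq C$.
\end{proof}

\section{The limit set of a pattern Sturmian word}\label{sec:limit}

Throughout this section $\alpha$ is pattern Sturmian, so $\lambda(\alpha)=\ell$. We write $\Omega:=\Omega_\alpha$, and $Y$ is its unique minimal subshift.

\subsection{Cycles in the letter graph}

\begin{lemma}\label{lem:cut}
Let $Z$ be a subshift and let $B\subset\A$. Suppose that no point is adjacent in $H_Z$ both to a letter in $B$ and to a letter outside $B$. Then the words $\pi_B(z)$, $z\in Z$, have a common period.
\end{lemma}

\begin{proof}
Let $Z_B$ be the set of points adjacent to a letter in $B$. Since $J_Z$ is compact, both $Z_B$ and its complement are closed. We claim that, for most $M$,
\[
z\in Z_B\iff z_M\in B\qquad\text{for all }z\in Z.
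\]
Otherwise there is a counterexample $v_M$ for most $M$. By (J2), the limit of $(v_M,\T^Mv_M)$ is a pair $(z,z')\in J_Z$ for which exactly one of $z\in Z_B$ and $z'_0\in B$ holds. This contradicts the hypothesis. If the claim holds for $M$ and for $M'>M$, then $M'-M$ is a common period.
\end{proof}

\begin{corollary}\label{cor:rank}
For every $\U$, the graphs $H_\Omega$ and $H_\alpha$ are connected, and $H_\alpha$ has cycle rank at most one.
\end{corollary}

\begin{proof}
Let $B$ be the set of letters in a component of $H_\Omega$. By Lemma \ref{lem:cut}, $\pi_B(\alpha)$ is eventually periodic, so $B=\A$. Thus $H_\Omega$ is connected, and so is $H_\alpha$, which contains it and has the same vertices. By Lemma \ref{lem:excess}, removing the points of degree one from $H_\alpha$ leaves a finite graph, of cycle rank $\sum_z(\deg z-1)-\ell+1\leq1$.
\end{proof}

Let $\vec H$ be the directed graph on $\A$ with an arc $a\to b$ whenever $a\neq b$ and $(a,b)=(y_0,y'_0)$ for some $(y,y')\in J_Y$.

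\begin{lemma}\label{lem:directed}
Suppose that $Y$ is infinite and that $y\in J_Y(y)$ for all $y\in Y$. For most $M$, the arcs of $\vec H$ are exactly the pairs $(y_0,y_M)$ with $y\in Y$ and $y_0\neq y_M$. Every arc lies on a directed cycle, and $H_Y$ contains a cycle.
\end{lemma}

\begin{proof}
Let $a\neq b$. If $ab\in\F_Y(\{0,M\})$ for most $M$, then $a\to b$ is an arc by (J2). Otherwise $ab\notin\F_Y(\{0,M\})$ for most $M$, and $a\to b$ is not an arc. This proves the first assertion. Fix such an $M$. Each $y\in Y$ is recurrent under $\T^M$, so the sequence $y_0,y_M,y_{2M},\ldots$ returns to $y_0$. Hence every arc lies on a directed cycle.

There is at least one arc, since $Y$ has no periodic point. Take a directed cycle $a_1\to\cdots\to a_m\to a_1$ with distinct letters and $m\geq2$. For each $i$ there is a point $y^i$ with $y^i_0=a_i$ that is adjacent to $a_{i+1}$. It is also adjacent to $a_i$, by hypothesis. The points $y^i$ are distinct, so we obtain a cycle in $H_Y$.
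\end{proof}

\subsection{Nonminimal limit sets}

\begin{proposition}\label{prop:nonminimal}
If $\Omega\neq Y$, then $\alpha$ is constant outside an infinite sparse set.
\end{proposition}

\begin{proof}
\emph{Step 1: $Y$ is finite, and each point of $\Omega$ is within distance one of $Y$.}
Let $z\in\Omega\setminus Y$. Then $\Past(z)=Y$, and $z$ is not periodic. Take $\U$ from Lemma \ref{lem:adapted}. The set $J_\alpha(z)$ contains $z$ and some $y\in Y$, and $d:=\dist(z,y)$ satisfies $1\leq d\leq\ell$.

Let $H'$ be the subgraph of $H_\alpha$ induced on $Y\sqcup\A$; it contains $H_Y$. Let $B$ be the set of letters in a component of $H'$. By Lemma \ref{lem:cut}, $\pi_B$ takes periodic values on $Y$. The point $w:=\lim_M\T^{-M}z$ lies in $Y$, and $J_\alpha(w)$ contains $z$ and some $y'\in Y$. For every $j$, both $z_j$ and $y'_j$ are adjacent to $\T^jw$ in $H'$. Hence $\pi_B(z)=\pi_B(y')$ is periodic. It differs from the periodic word $\pi_B(y)$ in finitely many positions, so the two are equal.

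Thus $z_j$ and $y_j$ lie in the same component of $H'$ for every $j$. For each of the $d$ indices with $z_j\neq y_j$, the graph $H_\alpha$ also joins these letters through the vertex $\T^jz\notin Y$, and these $d$ vertices are distinct. So the cycle rank of $H_\alpha$ exceeds that of $H'$ by at least $d$. By Corollary \ref{cor:rank}, $d=1$ and $H_Y$ has no cycle. By Lemma \ref{lem:directed}, $Y$ is finite.

\emph{Step 2: $Y$ is a fixed point.}
By Lemma \ref{lem:majority}, there is $\gamma\in Y$ such that $D:=\{n:\alpha_n\neq\gamma_n\}$ is sparse. It is infinite, since $\alpha$ is aperiodic. Let $q$ be a period of $\gamma$.

Consider the ordered pairs $(\gamma_n,\alpha_n)$ that occur for infinitely many $n\in D$, viewed as edges on $\A$. If $B$ is a component of this graph, then $\pi_B(\alpha)$ eventually agrees with $\pi_B(\gamma)$, so $B=\A$. Hence there are at least $\ell-1$ such pairs.

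We construct a pattern $S=\{0=s_0<\cdots<s_4\}\subset q\N_0$ and positions $n_1<\cdots<n_4$ such that
\[
(n_i+S)\cap D=\{n_i,n_i+s_i\}\qquad(1\leq i\leq4).
\]
Let $D'\subset D$ be an infinite subset of one residue class modulo $q$. At stage $i$, choose $n_i\in D'$ larger than the earlier $n_j$ and at distance more than $s_{i-1}$ from the rest of $D$. Then choose $n'\in D'$ larger than $n_i+s_{i-1}$ and at distance more than $n_i$ from the rest of $D$, and put $s_i:=n'-n_i$. For $1\leq j<i$, neither $n_i+s_j$ nor $n_j+s_i$ lies in $D$, as required.

The word $\gamma$ is constant on every translate of $S$. If $n+S$ meets $D$ at most twice, then $\gamma_n$ is the majority letter of $\alpha[n+S]$, so this factor determines $\gamma_n$ and the places where $n+S$ meets $D$. Since $D$ is sparse, each letter of $\gamma$ gives a constant $S$-factor, and each of the above pairs gives five factors with one exceptional place. The positions $n_i$ give four factors with two exceptional places. If $\gamma$ uses $c$ letters, then
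\[
c+5(\ell-1)+4\leq p_\alpha(S)\leq5\ell.
\]
Therefore $c=1$.
\end{proof}

\subsection{Minimal limit sets}

We do not assume that $\alpha$ is recurrent, so it need not be the right half of a point of $Y$, even when $\Omega=Y$. The first three steps below determine $Y$, extending the analysis in \cite{LPS}. The last step recovers $\alpha$.

\begin{proposition}\label{prop:minimal}
If $\Omega=Y$ and $\ell\geq3$, then $\alpha$ is a rotation word.
\end{proposition}

\begin{proof}
As $\alpha$ is aperiodic, $Y$ is infinite. In the notation of Theorem \ref{thm:HLSY}, put
\[
\A(g):=\{y_0:\Phi(y)=g\},\qquad\partial:=\{g\in G:\sharp\A(g)\geq2\}.
\]
For $g\notin\partial$, let $f(g)$ be the only letter of $\A(g)$. By compactness, $\A(g')\subset\A(g)$ for $g'$ near $g$. Hence $\partial$ is closed and $f$ is locally constant. Since $\Phi^{-1}(G_1)$ is dense in $Y$, every letter of $\A(g)$ is a value of $f$ in every neighbourhood of $g$.

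Given a finite set $F\subset\partial$, Baire's theorem gives $h$ with $F-h\subset G_1$. By Lemma \ref{lem:fibres}(2), for a suitable $\U$ the point above $g-h$ has degree $\sharp\A(g)$ for each $g\in F$. Lemma \ref{lem:excess} yields
\begin{equation}\label{eq:boundary}
\sum_{g\in\partial}(\sharp\A(g)-1)\leq\ell.
\end{equation}
By Lemma \ref{lem:fibres}(1), the neighbours of any point of $H_Y$ lie in a single set $\A(g)$. So by Corollary \ref{cor:rank}, any two letters are linked by a chain of overlapping sets $\A(g)$, $g\in\partial$. In particular, $\partial$ is finite and nonempty.

\emph{Step 1: $G$ is not totally disconnected.}
Choose $\U$ as in Lemma \ref{lem:adapted}(2). Then $\lim_MM\theta=0$ by Lemma \ref{lem:fibres}(1). Each $y$ is adjacent to $y_0$, and its other neighbours are ends of arcs of $\vec H$ leaving $y_0$. Thus $\vec H$ is connected and has at most $\sum_y(\deg y-1)\leq\ell$ arcs. By Lemma \ref{lem:directed} it is strongly connected. Hence it is a single directed cycle of length $\ell$.

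Suppose that $G$ is totally disconnected, and let $g\in\partial$. There is an open subgroup $V$ such that $(g+V)\cap\partial=\{g\}$ and $\A(g')\subset\A(g)$ for all $g'\in g+V$. Take $M$ as in Lemma \ref{lem:directed} with $M\theta\in V$. Since $M\theta\neq0$, the letter $c:=f(g+M\theta)\in\A(g)$ is defined. Every other letter of $\A(g)$ has an arc to $c$, so $\A(g)=\{a,c\}$ for some $a$. Take $y$ above $g$ with $y_0=a$. The sequence $y_0,y_M,y_{2M},\ldots$ stays in $\{a,c\}$, begins with $a,c$, and returns to $a$. So both $a\to c$ and $c\to a$ are arcs, which is impossible for $\ell\geq3$.

\emph{Step 2: $G$ is a finite union of circles.}
By Step 1, the dual group of $G$ is not torsion, so it has a nonzero homomorphism to $\R$. By duality, there is a nontrivial continuous homomorphism $\psi:\R\to G$. Let $\Lambda$ be its image.

Suppose that $\Lambda$ is meagre. Fix $g\in\partial$ and $h\in\Lambda$ with $g+h\notin\partial$. If $g'\notin\partial+\Lambda$, then $f$ is constant on the connected set $g'+\Lambda$. If moreover $g'$ is near $g$, then $f(g')=f(g'+h)=f(g+h)$. The complement of $\partial+\Lambda$ is dense, so $f$ takes only one value near $g$. This contradicts $g\in\partial$.

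Hence some $\psi([-n,n])$ has interior, and $\Lambda$ is an open, and therefore compact, subgroup. By the open mapping theorem it is a quotient of $\R$, so it is a circle. Let $m$ be its index. Then $m\theta\in\Lambda$ has infinite order.

On each coset of $\Lambda$, the set $\partial$ cuts out open arcs on which $f$ is constant. For $g\in\partial$, the set $\A(g)$ consists of the two different letters on either side of $g$. Consider the multigraph on $\A$ with one edge $\A(g)$ for each $g\in\partial$. It is an edge-disjoint union of closed walks, one for each coset meeting $\partial$, so all its degrees are even. It is connected, and it has at most $\ell$ edges by \eqref{eq:boundary}. Hence it is a cycle through all $\ell$ letters. So exactly one coset meets $\partial$, and it is cut into $\ell$ open arcs $I_a$ $(a\in\A)$, with $f=a$ on $I_a$. We identify this coset with $\TT$, on which $m\theta$ acts as an irrational rotation $\vartheta$.

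\emph{Step 3: $m=1$.}
Call $S\subset\N_0$ \emph{generic} if the points $g-s\vartheta$, for $g\in\partial$ and $s\in S$, are pairwise distinct. This only forbids finitely many differences between elements of $S$. Let $I$ be a shortest arc among the $I_a$, and let $\delta$ be its length. Every finite generic set is contained in a finite generic set $S$ such that $S\vartheta$ meets every open arc of length $\delta$.

For such $S$, the points $g-s\vartheta$ cut $\TT$ into $\ell\,\sharp S$ open cells. The code $(f(\xi+s\vartheta))_{s\in S}$ depends only on the cell of $\xi$ and belongs to $\F_Y(mS)$. It contains every letter. We claim that points $\xi,\xi'$ in different cells have different codes. If their distance is at least $\delta$, choose $s\in S$ with $\xi+s\vartheta\in I$; then $\xi'+s\vartheta\notin I$. If it is less than $\delta$, the short arc between them contains a point $g-s\vartheta$. Its translate by $s\vartheta$ contains exactly one point of $\partial$, so the codes differ at $s$.

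Since $p_\alpha(mS)\leq\ell\,\sharp S$, these codes are all the $mS$-factors of $\alpha$. A coset of $\Lambda$ that misses $\partial$ would give a constant one. Hence $m=1$.

\emph{Step 4: $\alpha$ codes a single orbit.}
Put $C_n:=\overline{I_{\alpha_n}}-n\vartheta$. For $S$ as in Step 3, the factor $\alpha[S]$ is the code of a cell, so $\bigcap_{n\in S}C_n\neq\varnothing$. By compactness, the same holds for every generic set, finite or infinite.

Let $q$ exceed all forbidden differences, and take $\xi\in\bigcap_{j\geq0}C_{jq}$. Fix $n\geq0$. The set $\{n\}\cup\{jq:j>n+1\}$ is generic, so the corresponding arcs have a common point $\xi'$. Suppose that $\xi'\neq\xi$. By density, there is $j>n+1$ with $\xi+jq\vartheta\in I$ and $\xi'+jq\vartheta\notin\overline I$. The first relation forces $I_{\alpha_{jq}}=I$, and then the second contradicts $\xi'\in C_{jq}$. Hence $\xi=\xi'\in C_n$.

We have shown that $\xi+n\vartheta\in\overline{I_{\alpha_n}}$ for all $n$. The orbit of $\xi$ meets each endpoint at most once, so the endpoints can be assigned to adjacent arcs so that $\alpha$ is the coding of $\xi$.
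\end{proof}

\section{Foldable sets}\label{sec:fold}

In this section we prove Theorem \ref{thm:B} and record two facts about the graphs $\Gamma_E$. We write $(r,s)$ for the edge from left $r$ to right $s$, and call $r+s$ its \emph{label}. The $e+1$ edges with label $e$ form a matching. In a multigraph, loops and pairs of parallel edges count as cycles.

\begin{proof}[Proof of Theorem \ref{thm:B}]
A cycle uses finitely many labels, so it suffices to consider a finite set $F$. If $\sharp F=1$, then $\Gamma_F$ is a forest. Otherwise let $a<b$ be the two largest elements of $F$. A vertex larger than $a$ has degree at most one. So we may discard all edges $(r,s)$ with label $b$ except those with $r,s\leq a$.

The map $(r,s)\mapsto(a-s,a-r)$ is a bijection from the remaining edges with label $b$ onto all pairs in $\N_0^2$ with sum $2a-b$. Replace each of these edges by its image. If the fold of $F$ fails, the resulting multigraph has parallel edges. Otherwise it is $\Gamma_{F'}$, where $F'$ is the fold of $F$.

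Now contract the matching with label $a$. This does not affect the existence of cycles. It identifies left $r$ with right $a-r$, and right $s$ with left $a-s$, so the multigraphs before and after the replacement become the same. Hence $\Gamma_F$ is a forest if and only if the fold does not fail and $\Gamma_{F'}$ is a forest. Induction on $\max F$ proves the first assertion, and the second follows from Theorem \ref{thm:ZXZ}.
\end{proof}

\begin{lemma}\label{lem:growth}
If $\{e_0<e_1<\cdots\}$ is foldable, then $e_j+1>\sum_{i<j}(e_i+1)$ for all $j$. In particular, $e_j>e_{j-1}+e_{j-2}$ for $j\geq2$.
\end{lemma}

\begin{proof}
The $\sum_{i\leq j}(e_i+1)$ edges with labels $e_0,\ldots,e_j$ form a forest on $2(e_j+1)$ vertices.
\end{proof}

\begin{lemma}\label{lem:path}
Let $1\leq t\leq b$. The graph $\Gamma_{\{b-t,b\}}$ is a forest. If $r+s=b-mt$ with $r,s\geq0$ and $m\geq2$, then left $r$ and right $s$ are joined in it by a path of length $2m-1$ whose labels are $b-t,b,b-t,\ldots,b,b-t$.
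\end{lemma}

\begin{proof}
Every set with two elements is foldable. The path is
\[
r,\ \ s+(m-1)t,\ \ r+t,\ \ s+(m-2)t,\ \ \ldots,\ \ r+(m-1)t,\ \ s,
\]
with vertices taken alternately on the left and on the right.
\end{proof}

\section{Almost constant pattern Sturmian words}\label{sec:sparse}

We now prove Theorem \ref{thm:A}. We first find the arithmetic structure of the support, and then show that this structure is sufficient.

\subsection{Progressions in the support}

In this subsection $\alpha$ is pattern Sturmian, and $D:=\{n:\alpha_n\neq o\}$ is infinite and sparse for some letter $o$. Aperiodicity by projection implies that every letter occurs infinitely often. So for each $k$-pattern $S$, all $1+(\ell-1)k$ words of length $k$ with at most one letter different from $o$ are $S$-factors. Consequently,
\begin{equation}\label{eq:count}
\text{at most $k-1$ of the $S$-factors have two or more letters different from $o$.}
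\end{equation}
We use two special cases.
\begin{enumerate}
\item[(F1)] On a $3$-pattern, $\mathbf 1_D$ does not have three distinct factors that each contain at least two $1$'s.
\item[(F2)] Every cycle of length at least $6$ in $\Gamma_D$ has a chord.
\end{enumerate}
For (F2), take $S$ to be the set of right vertices of a chordless cycle of length $2k\geq6$. Its left vertices would give $k$ distinct factors counted in \eqref{eq:count}. These conditions exclude the same configurations as in the theory of bipartite distance-hereditary graphs \cite{BM1986}, but we use no results about that class.

\begin{lemma}\label{lem:parallelogram}
If $a,\ a+u,\ a+v,\ a+u+v\in D$ with $u,v\geq1$, then
\[
P\bigl(a+u+v,\gcd(u,v)\bigr)\subset D.
\]
\end{lemma}

\begin{proof}
We use induction on $u+v$. Suppose first that $u=v=t$. Since $D$ is sparse, there is $b\geq a+2t$ such that $a,a+t,\ldots,b\in D$ and $b+t\notin D$. Suppose that $P(b,t)\not\subset D$, and let $c$ be the largest element of $P(b,t)\setminus D$. On the pattern $\{0,t,2t\}$, the factors of $\mathbf 1_D$ at $c$, $c+t$ and $b-t$ are $011$, $111$ and $110$. This contradicts (F1).

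Now let $u<v$, and list $\{a,a+u\}+v\N_0$ as $c_0<c_1<\cdots$. Since $D$ is sparse, there is $i\geq0$ such that $c_0,\ldots,c_{i+3}\in D$ and $c_{i+4}\notin D$. Put $c:=c_i$ and $w:=c_{i+1}-c_i\in\{u,v-u\}$. Then
\[
c,\ c+w,\ c+v,\ c+w+v\in D,\qquad c+2v\notin D.
\]
On $\{0,w,v\}$, the factors at $c$ and $c+v$ are $111$ and $110$. The factor at $c+w$ begins and ends with $1$, so (F1) gives $c+2w\in D$. Apply the induction hypothesis to
\[
c+w,\quad c+2w,\quad c+v,\quad c+w+v,
\]
with $w$ and $v-w$ in place of $u$ and $v$. As $\gcd(w,v-w)=\gcd(u,v)$, we obtain $P(c_{i+3},\gcd(u,v))\subset D$. This set contains $P(a+u+v,\gcd(u,v))$.
\end{proof}

Consider the subsets of $D$ of the form $P(b,t)$ with at least three elements. Those that are maximal under inclusion are called \emph{runs}. Since $D$ is sparse, each such subset lies in a run. By Lemma \ref{lem:parallelogram}, the labels of any $4$-cycle of $\Gamma_D$ lie in a single run. An element of a run is a \emph{lower element} of that run if it is not one of its two largest.

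\begin{lemma}\label{lem:runs}
Let $Q$ and $Q'$ be runs.
\begin{enumerate}
\item If $Q'$ contains two consecutive elements of $Q$, then $Q=Q'$.
\item If $Q'$ contains a lower element of $Q$, then $Q=Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q=P(b,t)$ and $Q'=P(b',t')$. If $t=t'$ and the runs meet, then one contains the other, so they are equal. Assume that $t\neq t'$.

(1) Here $t'$ divides $t$, so $2t'\leq t$. We claim that if $c\geq t$, $P(c,t')\subset D$ and $c+t\in D$, then $P(c+t,t')\subset D$. If $c+t'\notin D$, then the factors on $\{0,t',t\}$ at $c-t$, $c-t+t'$ and $c$ are $111$, $110$ and $101$, contrary to (F1). So $c+t'\in D$. The claim follows from Lemma \ref{lem:parallelogram}, applied with $a=c-t+t'$, $u=t-t'$ and $v=t$.

Start with the larger of the two given elements as $c$, and apply the claim repeatedly. We obtain $P(b,t')\subset D$, contrary to the maximality of $Q$.

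(2) Let $a\in Q'$ and $a,a+t,a+2t\in Q$. Choose three consecutive elements $c,c+t',c+2t'$ of $Q'$ that include $a$. The $4$-cycle on $\{c,c+t'\}\times\{0,t'\}$ has an edge $(r,s)$ with label $a$. Let $r'$ and $s'$ be its other left and right vertices.

The integers $s,s',s+t$ are distinct. Reading them in this order, the factors of $\mathbf 1_D$ at $r$, $r'$ and $r+t$ have the forms $111$, $11{*}$ and $1{*}1$. By (F1), one of $r'+s+t$ and $r+s'+t$ lies in $D$. So $a'+t\in D$ for some $a'\in Q'$ with $|a-a'|=t'$. By Lemma \ref{lem:parallelogram}, some run contains $a,a',a+t,a'+t$. By (1), it equals both $Q$ and $Q'$.
\end{proof}

\begin{proposition}\label{prop:necessary}
The word $\alpha$ is a folded word.
\end{proposition}

\begin{proof}
Let $E$ be obtained from $D$ by deleting the lower elements of all runs. By Lemma \ref{lem:runs}(2), each deleted element lies in exactly one run, and the two largest elements of every run belong to $E$. In particular, $E$ is infinite.

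We show that $\Gamma_E$ is a forest. Regard finite sets of edges as vectors over $\Z/2\Z$. Define a linear map $\rho$ from edge sets of $\Gamma_D$ to edge sets of $\Gamma_E$ as follows. It fixes the edges with labels in $E$. If the label of an edge is a lower element of the run $P(b,t)$, then $\rho$ sends that edge to the path of Lemma \ref{lem:path} joining its ends. This map preserves the parity of the degree of every vertex.

The labels of a $4$-cycle lie in one run $P(b,t)$. Its image is therefore a finite set of edges in the forest $\Gamma_{\{b-t,b\}}$ with all degrees even, and so it is empty. By (F2) and induction on the length, every cycle of $\Gamma_D$ is a sum of $4$-cycles. Thus $\rho$ sends every cycle to zero. Since it fixes $\Gamma_E$, that graph has no cycle. By Theorem \ref{thm:B}, $E$ is foldable.

Let $P(b,t)$ be a run, so that $b\leq2(b-t)$. If some element of $E$ lay strictly between $b-t$ and $b$, Lemma \ref{lem:growth} would give $b>2(b-t)$. Hence $b-t=e_{j-1}$ and $b=e_j$ for some $j$ with $e_j\leq2e_{j-1}$. Letting $K$ be the set of these indices, we have $D=D(E,K)$.

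Finally, let $c,c+t,c+2t$ lie in a run. By \eqref{eq:count} for the pattern $\{0,t\}$, we have $\alpha_c\alpha_{c+t}=\alpha_{c+t}\alpha_{c+2t}$. Hence $\alpha$ is constant on each run.
\end{proof}

\subsection{Folded words}

Now let $\alpha$ be a folded word, and put $D:=D(E,K)$. For $j\in K$ write $t_j:=e_j-e_{j-1}$ and $P_j^-:=P_j\setminus\{e_{j-1},e_j\}$.

Form a multigraph $\Gamma$ from the forest $\Gamma_E$ by adding, for each $j\in K$, all edges with labels in $P^-_j$. The ends of each edge added for $j$ are joined in $\Gamma_E$ by the path of Lemma \ref{lem:path}, whose labels are $e_{j-1}$ and $e_j$. Let $T_j$ be the union of these paths. A \emph{piece} is either a component of some $T_j$, together with the edges added for $j$ whose ends lie in it, or a single edge of $\Gamma_E$ that lies in no $T_j$. Every piece is finite.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}
\item The pieces partition the edges of $\Gamma$, and every cycle lies in one piece. The graph $\Gamma$ has no parallel edges, so $\Gamma=\Gamma_D$.
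\item In a piece coming from $T_j$, a left vertex $r$ and a right vertex $s$ are adjacent if and only if $r+s\leq e_j$.
\item The set $D$ is sparse, and it determines $E$ and $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first check that the $T_j$ are edge-disjoint. Only $T_j$ and $T_{j+1}$ can share a label, namely $e_j$. Each end of an edge of $T_j$ with label $e_j$ also lies on an edge with label $e_{j-1}$, so both ends are at most $e_{j-1}$. In the same way, both ends of an edge of $T_{j+1}$ with label $e_{j+1}$ are at most $e_j$, and hence at least $e_{j+1}-e_j$. Every edge of $T_{j+1}$ with label $e_j$ meets such an edge. It therefore has an end that is at least $e_{j+1}-e_j$, and this number exceeds $e_{j-1}$ by Lemma \ref{lem:growth}. So the $T_j$ are edge-disjoint, and the pieces partition the edges.

Each piece $\Pi$ has a spanning tree in $\Gamma_E$, and these trees are edge-disjoint. Delete the edges of the tree of $\Pi$ from the forest $\Gamma_E$. The vertices of $\Pi$ then lie in distinct components, whereas every other piece has all its vertices in one component. Hence
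\begin{equation}\label{eq:nopath}
\text{no path avoiding the edges of $\Pi$ joins two distinct vertices of $\Pi$.}
\end{equation}
It follows that every cycle, including a pair of parallel edges, lies in one piece. No piece has parallel edges, so $\Gamma$ has none.

(2) The left vertices of the piece are congruent modulo $t_j$, and so are the right vertices. Thus $r+s\equiv e_j\pmod{t_j}$. If $r+s\leq e_j$, then $r+s\in P_j$, so $(r,s)$ is an edge. It belongs to the piece by \eqref{eq:nopath}. Conversely, all labels in the piece lie in $P_j$.

(3) Fix $t\geq1$ and suppose that $c_0,c_0+t\in D$. Every other $c$ with $c,c+t\in D$ gives a $4$-cycle on $\{0,t\}\times\{c_0,c\}$. These cycles share the edge $(0,c_0)$, so they lie in one finite piece. Hence there are finitely many such $c$, and $D$ is sparse.

Let $P(b,t)\subset D$ have at least three elements. Its consecutive triples $c,c+t,c+2t$ give $4$-cycles on $\{0,t\}\times\{c,c+t\}$, and successive cycles share an edge. They lie in one piece, so $P(b,t)\subset P_j$ for some $j\in K$. As $\Gamma$ has no parallel edges, the nonempty sets $P_j^-$ are disjoint from $E$ and from one another. So no $P_j$ contains another. Thus the $P_j$ are exactly the runs of $D$, and $E$ is what remains when their lower elements are deleted.
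\end{proof}

\begin{proposition}\label{prop:sufficient}
Every folded word is almost constant and pattern Sturmian.
\end{proposition}

\begin{proof}
Since $D$ is infinite and sparse, $\alpha$ is almost constant. If $\varnothing\neq B\subset\A\setminus\{o\}$, then the $1$'s of $\pi_B(\alpha)$ form an infinite sparse set, so $\pi_B(\alpha)$ is aperiodic. Taking complements, we see that $\alpha$ is aperiodic by projection. By Theorem \ref{thm:KR}, it remains to prove \eqref{eq:count} for each $k$-pattern $S$ with $\min S=0$.

For $r\geq0$ put $N(r):=\{s\in S:r+s\in D\}$. Suppose that $r\neq r'$ and that $N(r)=N(r')$ has at least two elements. Each $s\in N(r)$ lies on a $4$-cycle through $r$ and $r'$. So $r+s$ and $r'+s$ lie in the same $P_j$, and $\alpha_{r+s}=\alpha_{r'+s}$. Thus $\alpha[r+S]=\alpha[r'+S]$. It therefore suffices to show that at most $k-1$ distinct sets $N(r)$ have two or more elements.

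Let $N(r_1),\ldots,N(r_n)$ be these sets, in order of nondecreasing size. Let $\Gamma_i$ be the subgraph of $\Gamma_D$ induced by the left vertices $r_1,\ldots,r_i$ and the right vertices in $S$. The graph $\Gamma_0$ has $k$ components. We claim that $\Gamma_i$ has fewer components than $\Gamma_{i-1}$; this gives $n\leq k-1$.

Otherwise $N(r_i)$ lies in one component of $\Gamma_{i-1}$, and any two edges from $r_i$ to $S$ lie on a common cycle of $\Gamma_i$. By Lemma \ref{lem:pieces}(1), these edges and cycles all lie in one piece $\Pi$. In particular, each $s\in N(r_i)$ is adjacent in $\Pi$ to one of $r_1,\ldots,r_{i-1}$. Let $r_h$ be the smallest of these integers that is a left vertex of $\Pi$. By Lemma \ref{lem:pieces}(2), $N(r_i)\subset N(r_h)$. This is impossible, because the two sets are distinct and $\sharp N(r_h)\leq\sharp N(r_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
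Let $\alpha$ be almost constant and pattern Sturmian. Its limit set contains a constant point and at least one other point, so it is not minimal. By Propositions \ref{prop:nonminimal} and \ref{prop:necessary}, $\alpha$ is a folded word. The converse is Proposition \ref{prop:sufficient}. The letter $o$ is the only letter of positive density, so uniqueness follows from Lemma \ref{lem:pieces}(3).
\end{proof}

\section{The classification and examples}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:D}}

The following fact goes back to \cite{KZ2002a,KR2006}; see also \cite{LPS}. We include the short proof because we allow any assignment of the endpoints.

\begin{lemma}\label{lem:rotation}
Every rotation word is pattern Sturmian.
\end{lemma}

\begin{proof}
The orbit is dense along every infinite arithmetic progression of times, so the word is aperiodic by projection. Let $S$ be a $k$-pattern. Translating the $\ell$ endpoints by $-s\vartheta$, $s\in S$, gives $\ell k$ points counted with multiplicity. If $c$ of them are distinct, they cut $\TT$ into $c$ open cells, and the code along $S$ is constant on each cell. A point of multiplicity one has the same code as one of the two adjacent cells. At most $\ell k-c$ points have larger multiplicity. So there are at most $\ell k$ codes, and Theorem \ref{thm:KR} gives equality.
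\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The listed words are pattern Sturmian by Lemma \ref{lem:rotation}, Proposition \ref{prop:sufficient} and Theorem \ref{thm:LPS}(1).

Conversely, let $\alpha$ be pattern Sturmian. If $\Omega_\alpha$ is not minimal, then $\alpha$ is a folded word by Propositions \ref{prop:nonminimal} and \ref{prop:necessary}. If $\Omega_\alpha$ is minimal and $\ell\geq3$, then $\alpha$ is a rotation word by Proposition \ref{prop:minimal}. If $\Omega_\alpha$ is minimal and $\ell=2$, then $\alpha$ is not almost constant, and Theorem \ref{thm:LPS} completes the proof.
\end{proof}

\subsection{Examples and density}

\begin{example}
If $e_j>2e_{j-1}$ for all $j$, then every fold is a deletion, and we recover the words of Kamae and Zamboni. The powers of $2$ are not foldable, since $\{1,2,4\}$ folds to $\{0,1,2\}$ and the next fold fails. They contain no three-term progression, so their characteristic word is not pattern Sturmian.

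By \eqref{eq:example}, the set $E=\{3,6,11\}\cup\{3^j:j\geq3\}$ is foldable. Taking $K=\{1,2\}$ gives
\[
D(E,K)=\{0,1,3,6,11,27,81,\ldots\},
\]
whose two runs $\{0,3,6\}$ and $\{1,6,11\}$ overlap. Its characteristic word is pattern Sturmian but not Abelian pattern Sturmian.
\end{example}

The last corollary shows that the density statement in Theorem \ref{thm:LPS}(2) admits no rate, in contrast with the Abelian case.

\begin{corollary}
If $\mathbf 1_E$ is Abelian pattern Sturmian with $\Gamma_E$ a forest, then $\sharp(E\cap[0,N])\leq1+\log_2(N+1)$ for all $N$. On the other hand, for every function $\varepsilon(N)\to0$ there is a sparse set $D$ such that $\mathbf 1_D$ is pattern Sturmian and $\sharp(D\cap[0,N])\geq\varepsilon(N)N$ for infinitely many $N$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:growth} gives $e_j+1\geq2^j$, which proves the first assertion.

Let $F$ be a finite foldable set, and take $t>c>2\max F$. For $n\geq2$, the set $F_n:=F\cup\{c+(n-1)t,c+nt\}$ folds to $F_{n-1}$, and $F_1$ is reduced to $F$ by two deletions. So every $F_n$ is foldable. Put the index of $N:=c+nt$ into $K$. The progression $P(N,t)$ has $n+1>N/t$ elements, and $1/t\geq\varepsilon(N)$ once $n$ is large. Repeat this construction with $F_n$ in place of $F$, and so on. The union is foldable, because subsets of foldable sets are foldable by Theorem \ref{thm:B}. Now apply Theorem \ref{thm:A}.
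\end{proof}

Theorem \ref{thm:C} has no converse. Placing all subsets of a widely spaced $k$-pattern far apart, for each $k$ in turn, produces a sparse set $D$ with $p^*_{\mathbf 1_D}(k)=2^k$ for all $k$. This leaves the following problem.

\begin{question}
For which sparse sets $D$ is $p^*_{\mathbf 1_D}(k)=O(k)$, and which numbers occur as slopes of such words?
\end{question}

\end{document}
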